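\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\lspan}{\operatorname{span}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\cof}{\operatorname{cof}}
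\newcommand{\cl}{\overline}
\newcommand{\til}{\widetilde}
\newcommand{\eps}{\varepsilon}

\title{\bf Recurrent and hypercyclic subspaces\\ in Banach and Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the operators that have a recurrent subspace, with no dynamical hypothesis on the operator. On a real or complex Banach space, $T$ has one if and only if the essential spectrum of its restriction to the closed linear span of its recurrent vectors meets the closed unit disk. This was known for quasi-rigid operators. We extend the characterization to Fr\'echet spaces with a continuous norm, where the spectral condition becomes the failure of an expansion property introduced by Menet. The same property decides which hypercyclic operators have a hypercyclic subspace on every Fr\'echet space not isomorphic to $\omega$. It follows that {\em a hypercyclic operator on a Fr\'echet space with a continuous norm has a hypercyclic subspace if and only if it has a recurrent subspace}. Without a continuous norm this equivalence can fail.
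\end{abstract}

\section{Introduction}

A hypercyclic operator always has a dense linear subspace whose non-zero vectors are hypercyclic, but it need not have a closed infinite-dimensional one. Deciding when it does is the {\em spaceability} problem of Linear Dynamics. On complex Banach spaces the answer is a condition on the essential spectrum, found by Gonz\'alez, Le\'on-Saavedra and Montes-Rodr\'iguez \cite{GLM} for weakly-mixing operators and recently extended to all hypercyclic operators by Barbosa \cite{Bar}. On Fr\'echet spaces there are sufficient conditions and there are obstructions, but to our knowledge no general characterization has been available, even for weakly-mixing operators.

L\'opez-Mart\'inez \cite{LM} studied the corresponding problem for {\em recurrence} and showed that the same spectral condition works for {\em quasi-rigid} operators on Banach spaces. Quasi-rigidity provides a dense linear subspace of recurrent vectors, inside which the construction takes place. It is a real restriction: some recurrent operators are not quasi-rigid \cite{GLP}, and some have no dense linear subspace of recurrent vectors at all \cite{LMM}.

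Here we remove every hypothesis on the operator from the theorem of \cite{LM}, and we carry both theories to Fr\'echet spaces. Two dichotomies make this possible. First, a recurrent vector either generates a recurrent subspace inside its own cyclic subspace, or is a limit of sums of unimodular eigenvectors. Second, an operator on a Fr\'echet space either satisfies Menet's obstruction to hypercyclic subspaces, or has many vectors whose orbits can be controlled for a long time in many seminorms at once.

Section~\ref{S:notation} fixes the notation and reviews earlier work, and Section~\ref{S:main} states our results. Section~\ref{S:exp} collects the basic properties of the obstruction. Section~\ref{S:suff} builds closed subspaces when it is absent. Sections~\ref{S:rec} and~\ref{S:hyp} treat the recurrent and the hypercyclic case, and Section~\ref{S:further} contains applications and open problems.

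\section{Notation and basic concepts}\label{S:notation}

\subsection{General background}

Let $X$ be a Fr\'echet space over $\KK=\RR$ or $\CC$, not necessarily separable, and let $T\in\Lc(X)$ be a continuous linear operator. We write $\cs(X)$ for the set of continuous seminorms on $X$ and $\cof(X)$ for the set of closed subspaces of finite codimension. The family $\cof(X)$ is stable under finite intersections and under preimages by operators. A {\em fundamental sequence} is an increasing sequence of seminorms defining the topology. For $p\in\cs(X)$ and $N\ge0$ we put
\[
p^{[N]}(x):=\max_{0\le k\le N}p(T^kx).
\]
The orbit of $x$ is {\em divergent} if $p(T^nx)\to\infty$ for some $p\in\cs(X)$. As usual, $\omega=\KK^{\NN}$.

A vector $x$ is {\em hypercyclic} if its orbit is dense. It is {\em recurrent}, written $x\in\Rec(T)$, if $T^{k_n}x\to x$ for some increasing sequence $(k_n)$. The operator is {\em recurrent} if $\Rec(T)$ is dense, and {\em quasi-rigid} if one sequence $(k_n)$ works for a dense set of vectors. A {\em recurrent} (resp.\ {\em hypercyclic}) {\em subspace} is an infinite-dimensional closed subspace whose non-zero vectors are all recurrent (resp.\ hypercyclic). We set
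\[
X_r:=\cl{\lspan}\,\Rec(T),\qquad T_r:=T|_{X_r}\in\Lc(X_r).
\]

If $X$ is real, $\til T$ is the complexification of $T$ on $\til X=X+iX$, whose topology is given by the seminorms $\til p(x+iy)=\sup_\theta p(x\cos\theta-y\sin\theta)$. On a complex Banach space $\sigma_e(T)$ is the set of $\lambda$ for which $T-\lambda$ is not Fredholm, and on a real one we put $\sigma_e(T):=\sigma_e(\til T)$. This set is empty in finite dimension.

For complex $X$ let $\Ec(T)$ be the linear span of the eigenvectors with unimodular eigenvalues. For real $X$ let $\Ec(T)$ be the space of real parts of the vectors of $\Ec(\til T)$. Call a linear subspace $D$ {\em jointly recurrent} if for each finite subset of $D$ there is one increasing sequence $(k_n)$ with $T^{k_n}x\to x$ on that subset. Two familiar examples (compare \cite{GLP}) are $\KK[T]x$ for $x\in\Rec(T)$, and $\Ec(T)$, by Dirichlet's simultaneous approximation theorem.

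We use the following classical facts.
\begin{enumerate}[--]
\item If $x$ is hypercyclic and $f\ne0$ is a polynomial, then $f(T)$ has dense range and $f(T)x$ is hypercyclic \cite[Theorems 2.54 and 2.55]{GP}.
\item (Godefroy--Shapiro criterion, \cite[Theorem 3.1]{GP}.) On a non-zero separable complex Fr\'echet space, $T$ is mixing if the eigenvectors with eigenvalues of modulus $<1$, and those with eigenvalues of modulus $>1$, both span dense subspaces. It is also chaotic if the same holds for the eigenvalues that are roots of unity.
\item On a Banach space, an operator has closed range and finite-dimensional kernel if and only if it is bounded below on some closed subspace of finite codimension. The index is locally constant on such operators. In the unbounded component of $\CC\setminus\sigma_e(T)$, every point of $\sigma(T)$ is an isolated pole of the resolvent. See \cite[Chapter III]{Mu}.
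\end{enumerate}

\subsection{Known results on hypercyclic and recurrent subspaces}

The first general criterion for hypercyclic subspaces is due to Montes-Rodr\'iguez \cite{Mo}. On complex Banach spaces the theory now has the following final form.

\begin{theorem}[\cite{GLM}, \cite{Bar}]\label{T:Bar}
A hypercyclic operator $T$ on a complex Banach space has a hypercyclic subspace if and only if $\sigma_e(T)\cap\cl\DD\ne\varnothing$.
\end{theorem}

For recurrence, the main theorem of \cite{LM} reads as follows; see \cite{SS} for later refinements.

\begin{theorem}[{\cite[Theorems 3.3 and 3.4]{LM}}]\label{T:LM}
A quasi-rigid operator $T$ on a real or complex Banach space has a recurrent subspace if and only if $\sigma_e(T)\cap\cl\DD\ne\varnothing$.
\end{theorem}

The criterion of \cite{Mo} was extended to Fr\'echet spaces with a continuous norm in \cite{BMP,Pe}. Following Le\'on-Saavedra and M\"uller \cite{LeMu}, Menet then isolated an obstruction, to which we give a name.

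\begin{definition}\label{D:exp}
An operator $T\in\Lc(X)$ is {\em essentially expanding} if there is $p\in\cs(X)$ with the following property: for every $q\in\cs(X)$ there are $n\ge1$ and $M\in\cof(X)$ such that
\[
q(x)\le p(T^nx)\qquad\text{for all }x\in M.
\]
\end{definition}

Any larger seminorm can replace $p$. The property passes to closed invariant subspaces, and to the complexification (use $\til p$, $\til q$ and $M+iM$). It holds trivially when $X$ is finite-dimensional or $X=\omega$ (take $M=\ker q$).

\begin{theorem}[{\cite[Corollary 2.3]{Me14}}]\label{T:Me}
An essentially expanding operator on a Fr\'echet space with a continuous norm has no hypercyclic subspace.
\end{theorem}

Menet left the converse open in the remark following that corollary. In \cite{Me15} he characterized the existence of hypercyclic subspaces under the Frequent Hypercyclicity Criterion, and that of hereditarily hypercyclic subspaces under the Hypercyclicity Criterion. In \cite{Me13} he gave criteria for spaces without a continuous norm. Finally, \cite[Questions 7.7 and 7.8]{LM} ask whether the sufficient condition for recurrent subspaces, and the equivalence between recurrent and hypercyclic subspaces for weakly-mixing operators, survive in Fr\'echet spaces.

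\section{Recurrent and hypercyclic subspaces}\label{S:main}

Our first result holds for every bounded operator. For recurrent operators $T_r=T$, so it contains Theorem~\ref{T:LM}, with ``quasi-rigid'' weakened to ``recurrent''.

\begin{theorem}\label{T:Banach}
Let $X$ be a real or complex Banach space and let $T\in\Lc(X)$. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $T$ has a recurrent subspace;
\item there are an infinite-dimensional closed subspace $E\subset X$ and an increasing sequence $(l_n)$ with $T^{l_n}x\to x$ for all $x\in E$;
\item there are an infinite-dimensional closed subspace $E\subset X_r$ and an increasing sequence $(l_n)$ with $\sup_n\|T^{l_n}|_E\|<\infty$;
\item $\sigma_e(T_r)\cap\cl\DD\ne\varnothing$.
\end{enumerate}
\end{theorem}

We deduce it from a statement in which no spectrum appears.

\begin{theorem}\label{T:Frechet}
Let $X$ be a real or complex Fr\'echet space with a continuous norm and let $T\in\Lc(X)$. The following are equivalent:
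\begin{enumerate}[\upshape(i)]
\item $T$ has a recurrent subspace;
\item there are an infinite-dimensional closed subspace $E\subset X$ and an increasing sequence $(l_n)$ with $T^{l_n}x\to x$ for all $x\in E$;
\item some infinite-dimensional closed subspace of $X_r$ contains no vector with divergent orbit;
\item $T_r$ is not essentially expanding.
\end{enumerate}
\end{theorem}

What replaces quasi-rigidity in the proof is the following structure theorem.

\begin{theorem}\label{T:structure}
Let $Y$ be a complex Fr\'echet space with a continuous norm. Let $S\in\Lc(Y)$ be essentially expanding, with $\lspan\Rec(S)$ dense in $Y$. Then $\Ec(S)$ is dense in $Y$. More precisely,
\[
Y=Y_0\oplus F,\qquad Y_0:=\cl{\textstyle\bigcup_{n\ge1}\ker S^n},
\]
where $F$ is spanned by finitely many unimodular eigenvectors, and $S|_{Y_0}$ is mixing and chaotic unless $Y_0=\{0\}$.
\end{theorem}

For hypercyclic subspaces we obtain the converse of Theorem~\ref{T:Me}. Neither weak mixing nor a continuous norm is needed, so this extends Theorem~\ref{T:Bar} to all Fr\'echet spaces.

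\begin{theorem}\label{T:hyp}
Let $T$ be a hypercyclic operator on a real or complex Fr\'echet space $X\neq\{0\}$.
\begin{enumerate}[\upshape(a)]
\item If $X$ is not isomorphic to $\omega$, then $T$ has a hypercyclic subspace if and only if $T$ is not essentially expanding.
\item If $X$ is isomorphic to $\omega$, then $T$ has a hypercyclic subspace.
\end{enumerate}
\end{theorem}

Part (b) is elementary and is included to complete the picture. A hypercyclic operator is recurrent and $\omega$ has no continuous norm, so Theorems~\ref{T:Frechet} and~\ref{T:hyp} give:

\begin{corollary}\label{C:iff}
A hypercyclic operator on a Fr\'echet space with a continuous norm has a hypercyclic subspace if and only if it has a recurrent subspace.
\end{corollary}

Example~\ref{E:counter} shows that this fails for a mixing operator on $\ell^2\times\omega$. Together they answer \cite[Question 7.8]{LM}.

\section{Essentially expanding operators}\label{S:exp}

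The first two lemmas are versions of \cite[Theorems 2.2 and 1.13]{Me14}. We include their short proofs in the form we need.

\begin{lemma}\label{L:uniform}
Suppose that there is $p_0\in\cs(X)$ such that for every $q\in\cs(X)$ there are $N\ge1$ and $M\in\cof(X)$ with $q\le p_0^{[N]}$ on $M$. Then some $p\in\cs(X)$ satisfies:
\begin{equation}\label{e:uniform}
\text{for every $q\in\cs(X)$ and every large $n$ there is $M\in\cof(X)$ with $q\le p\circ T^n$ on $M$.}
\end{equation}
In particular, the hypothesis, the conclusion and essential expansion are equivalent.
\end{lemma}

\begin{proof}
Let $N_0,M_0$ correspond to $2p_0$. For $y\in M_0$ we have $p_0(T^ky)\ge p_0(y)$ for some $1\le k\le N_0$. Let $N,M$ correspond to $q$, let $n\ge N$, and take $x\in M\cap\bigcap_{k<n}T^{-k}M_0$. Then $q(x)\le p_0(T^kx)$ for some $k\le N$. As long as $k<n$, we can increase $k$ by at most $N_0$ and keep this inequality. We end with some $k\in[n,n+N_0]$, so $p:=p_0^{[N_0]}$ works.
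\end{proof}

\begin{lemma}\label{L:div}
Let $p$ satisfy \eqref{e:uniform}, and let $E$ be a closed subspace in which $E\cap\ker p$ has infinite codimension. Then $p(T^nx)\to\infty$ for some $x\in E$.
\end{lemma}

\begin{proof}
Take a fundamental sequence $(p_m)$ with $p_1\ge p$. Choose $n_1<n_2<\cdots$ such that for $n\ge n_m$ there is $M_{m,n}\in\cof(X)$ on which $4^mp_m\le p\circ T^n$. For $y\in X$ and $n\ge0$, choose a functional $\phi$ with $|\phi|\le p$ and $\phi(T^ny)=p(T^ny)$, and put $H(y,n)=\ker(\phi\circ T^n)$. Then $p(T^n(y+z))\ge p(T^ny)$ for $z\in H(y,n)$.

Put $s_0=0$ and $s_m=s_{m-1}+x_m$, where $x_m\in E$ satisfies $p_m(x_m)=2^{-m}$ and
\[
x_m\in M_{m,n}\quad(n_m\le n<n_{m+1}),\qquad x_m\in H(s_i,n)\quad(i<m,\ n<n_{m+1}).
\]
This is possible because no finite-codimensional subspace of $E$ lies in $\ker p$. Let $x=\lim s_m\in E$. For $n_m\le n<n_{m+1}$ we have $x_m\in H(s_{m-1},n)$ and $x-s_m\in H(s_m,n)$. Hence
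\[
2^m\le p(T^nx_m)\le p(T^ns_m)+p(T^ns_{m-1})\le2p(T^ns_m)\le2p(T^nx).\qedhere
\]
\end{proof}

The next lemma deals with the fact that $M$ depends on $q$.

\begin{lemma}\label{L:closed}
Let $A:X\to Z$ be an operator between Fr\'echet spaces. Suppose that for every $q\in\cs(X)$ there are $r\in\cs(Z)$ and $M\in\cof(X)$ with $q\le r\circ A$ on $M$. Then $A$ has closed range.
\end{lemma}

\begin{proof}
Write $B_q$ for the weak$^*$-compact set of functionals $\phi$ with $|\phi|\le q$. The range of $A$ is closed if and only if $A^*Z^*$ is weak$^*$-closed \cite[IV.7.7]{Sch}. By the Krein--\v Smulian theorem \cite[IV.6.4]{Sch}, it suffices to show that each $A^*Z^*\cap B_q$ is weak$^*$-closed.

If $\phi\in B_q$, then $Ax\mapsto\phi(x)$ is a well-defined functional on $A(M)$ dominated by $r$. By the Hahn--Banach theorem, $\phi\in A^*B_r+M^\perp$. The space $G=M^\perp\cap A^*Z^*$ is finite-dimensional, and
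\[
A^*Z^*\cap B_q=(A^*B_r+G)\cap B_q.
\]
The sum of a weak$^*$-compact set and a finite-dimensional subspace is weak$^*$-closed.
\end{proof}

\section{Sufficient conditions for closed subspaces}\label{S:suff}

\subsection{Controlling all seminorms at once}

The failure of Definition~\ref{D:exp} gives information on one seminorm at a time. To control many of them on the same vector, we distinguish whether or not some $p\in\cs(X)$ has the property
\begin{equation}\label{e:gen}
\text{for every $q\in\cs(X)$ there are $C_q>0$, $N\ge1$, $M\in\cof(X)$ with $q\le C_q\,p^{[N]}$ on $M$.}
\end{equation}
The norm of a Banach space always has it. Unlike the hypothesis of Lemma~\ref{L:uniform}, it allows a constant.

\begin{lemma}\label{L:approx}
Suppose that $T$ is not essentially expanding and that $p$ satisfies \eqref{e:gen}. Then there is a non-constant $h\in\KK[t]$, whose complex roots are simple and lie in $\cl\DD$, such that for all $q\in\cs(X)$ and $M\in\cof(X)$ some $y\in M$ satisfies $q(h(T)y)<p(y)$.
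\end{lemma}

\begin{proof}
By Lemma~\ref{L:uniform} there is $r\in\cs(X)$ such that for each pair $\alpha=(N,M)\in\NN\times\cof(X)$ we can choose $x_\alpha\in M$ with $p^{[N]}(x_\alpha)<r(x_\alpha)=1$. Direct the pairs by increasing $N$ and decreasing $M$, and fix an ultrafilter $\mathcal U$ containing all tails of this directed set. For $f\in\KK[t]$ and $q\in\cs(X)$ put
\[
\hat q(f):=\lim_{\mathcal U}q(f(T)x_\alpha),\qquad \|f\|:=\sup_{k\ge0}\hat p(t^kf).
\]
Since $\hat p(t^k)\le1$ for all $k$, this defines a finite seminorm $\|\cdot\|$ on $\KK[t]$, and $\|tf\|\le\|f\|$. The net $(f(T)x_\alpha)$ lies eventually in each member of $\cof(X)$, so \eqref{e:gen} gives
\[
\hat q(f)\le C_q\|f\|\qquad(q\in\cs(X),\ f\in\KK[t]).
\]
As $\hat r(1)=1$, the seminorm $\|\cdot\|$ is not zero.

Thus multiplication by $t$ induces a contraction $A$ on a non-zero Banach space, the completion of $\KK[t]/\ker\|\cdot\|$. A boundary point $\lambda$ of the spectrum of $A$ (of $\til A$ if $\KK=\RR$) is an approximate eigenvalue, and $|\lambda|\le1$. Let $h$ be the minimal polynomial of $\lambda$ over $\KK$. Then $h(A)$ is not bounded below.

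Given $q$ and $M$, choose $f\in\KK[t]$ with $\|f\|=1$ and $C_q\|hf\|<1/2$, and then $k$ with $\hat p(t^kf)>1/2$. We get
\[
\hat q(ht^kf)\le C_q\|hf\|<\hat p(t^kf).
\]
So $y=T^kf(T)x_\alpha$ works for a suitable $\alpha$.
\end{proof}

\begin{proposition}\label{P:tame}
Suppose that $T$ is not essentially expanding. Then there are a fundamental sequence $(p_j)$ and an equicontinuous sequence $(L_n)_{n\ge0}$ in $\Lc(X)$ with the following property. For all $K,N\in\NN$, $\eps>0$ and $M\in\cof(X)$, there is $y\in M$ with $p_1(y)>0$ and
\begin{equation}\label{e:tame}
p_j(T^ny-L_ny)<\eps\,p_{j+1}(y)\qquad(1\le j\le K,\ 0\le n\le N).
\end{equation}
\end{proposition}

\begin{proof}
{\em Case 1: some $p$ satisfies \eqref{e:gen}.} Take $h$ from Lemma~\ref{L:approx} and any fundamental sequence with $p_1=p$. Write $t^n=u_nh+\rho_n$ with $\deg\rho_n<\deg h$. The polynomial $\rho_n$ interpolates $t^n$ at the roots of $h$, which are simple and lie in $\cl\DD$. Its coefficients are therefore bounded in $n$, and the operators $L_n:=\rho_n(T)$ are equicontinuous. Lemma~\ref{L:approx} with $q=\eps^{-1}\max_{n\le N}p_K\circ u_n(T)$ gives the required $y$.

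\smallskip
{\em Case 2: no $p$ satisfies \eqref{e:gen}.} For every $p\in\cs(X)$ there is then $p^+\in\cs(X)$ such that, for all $C$, $N$ and $M$, some $y\in M$ has $p^+(y)>Cp^{[N]}(y)$. Choose a fundamental sequence with $p_{j+1}\ge p_j^+$ for all $j$, and with $p_1\ge p^+$ for $p=0$. Thus $p_1$ does not vanish identically on any $M\in\cof(X)$. By scaling, each $M$ contains vectors on which $p_{j+1}$ takes any prescribed positive value while $p_j^{[N]}$ is arbitrarily small.

Put $L_n=0$. Take $s_0\in M$ with $p_1(s_0)=2$. For $j=1,\dots,K$ put $s_j=s_{j-1}+y_j$, where $y_j\in M$ satisfies
\[
p_j^{[N]}(y_j)\le2^{-j},\qquad p_{j+1}(y_j)=\eps^{-1}\big(p_j^{[N]}(s_{j-1})+1\big)+p_{j+1}(s_{j-1})+1.
\]
Let $y=s_K$. Then $p_1(y)\ge1$. For $j\le K$ we have $p_j^{[N]}(y)<p_j^{[N]}(s_{j-1})+1$, while
\[
p_{j+1}(y)\ge p_{j+1}(y_j)-p_{j+1}(s_{j-1})-\sum_{j<i\le K}p_i(y_i)\ge\eps^{-1}\big(p_j^{[N]}(s_{j-1})+1\big).
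\]
This proves \eqref{e:tame}.
\end{proof}

The estimate in Case 2 has the same form as one that Menet obtained from disjointly supported functions for differential operators on $C^\infty(\RR)$ \cite[Section 2.1]{Me13}.

\subsection{Construction of the subspace}

We now run Mazur's construction of basic sequences, in the seminorm form used in \cite{Pe,Me13}. As in \cite{Bar}, each new vector is chosen after the iterates needed for the previous ones have been fixed.

\begin{proposition}\label{P:build}
Suppose that $T$ is not essentially expanding, let $(p_j)$ be as in Proposition~\ref{P:tame}, and let $D$ be a dense linear subspace of $X$. Assign a positive integer $\nu(F)$ to each non-zero finite-dimensional subspace $F\subset D$ on which $p_1$ is a norm.

Then there are a closed subspace $E$ on which $p_1$ is a norm, subspaces $F_m\subset D\cap E$ with $\dim F_m=m$, and linear maps $P_m:E\to F_m$, such that for all $x\in E$ and $j\in\NN$
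\begin{equation}\label{e:tail}
P_mx\to x\qquad\text{and}\qquad\max_{0\le n\le\nu(F_m)}p_j\big(T^n(x-P_mx)\big)\to0\qquad(m\to\infty).
\end{equation}
\end{proposition}

\begin{proof}
If $M\in\cof(X)$, then $D$ contains a complement of $M$, and projecting along it shows that $D\cap M$ is dense in $M$. The conditions on $y$ in Proposition~\ref{P:tame} are open and homogeneous. So we may take $y\in D\cap M$ with $p_1(y)=1$.

Next, let $F$ be finite-dimensional and $q\in\cs(X)$. By compactness of the unit sphere of $F/(F\cap\ker q)$, there are finitely many functionals $\phi_i$ with $|\phi_i|\le q$ on $X$ and $q\le2\max_i|\phi_i|$ on $F$. Then $q(u)\le2q(u+v)$ for $u\in F$ and $v\in\bigcap_i\ker\phi_i$.

Start with $M_0=X$ and $f_1\in D$ with $p_1(f_1)=1$. Suppose that $F_m=\lspan\{f_1,\dots,f_m\}$ has dimension $m$ and that $p_1$ is a norm on it. Choose $M_m\in\cof(X)$ inside $M_{m-1}$ with
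\begin{equation}\label{e:mazur}
p_j(u)\le2p_j(u+v)\qquad(j\le m,\ u\in F_m,\ v\in M_m).
\end{equation}
Then choose $f_{m+1}\in D\cap M_m$ with $p_1(f_{m+1})=1$ and
\begin{equation}\label{e:next}
p_j\big((T^n-L_n)f_{m+1}\big)\le2^{-m-1}p_{j+1}(f_{m+1})\qquad\big(j\le m,\ n\le\max_{i\le m}\nu(F_i)\big).
\end{equation}
If $u\in F_m$ and $p_1(u+af_{m+1})=0$, then \eqref{e:mazur} gives $u=0$, and hence $a=0$. So the induction continues.

Let $E=\cl{\lspan}\{f_i\}$. By \eqref{e:mazur}, the partial sum projections $P_m$ on $\lspan\{f_i\}$ satisfy $p_j(P_mx)\le2p_j(x)$ for $m\ge j$. Since $p_1$ is a norm on $F_m$, each $P_m$ is continuous. It extends to a map $E\to F_m$ with the same bounds. By density, $P_mx\to x$ for all $x\in E$. If $p_1(x)=0$, then every $P_mx$ vanishes, so $x=0$.

Write $x=\sum_ia_if_i$, where $a_if_i=P_ix-P_{i-1}x\to0$. For $m\ge j$ and $n\le\nu(F_m)$, \eqref{e:next} gives
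\[
p_j\big(T^n(x-P_mx)\big)\le\sup_kp_j\big(L_k(x-P_mx)\big)+\sum_{i>m}2^{-i}p_{j+1}(a_if_i).
\]
The right-hand side does not depend on $n$. It tends to $0$ because $(L_k)$ is equicontinuous and $(a_if_i)$ is bounded.
\end{proof}

\begin{corollary}\label{C:joint}
Suppose that $T$ is not essentially expanding and has a dense jointly recurrent subspace $D$. Then there are an infinite-dimensional closed subspace $E$ and an increasing sequence $(l_n)$ with $T^{l_n}x\to x$ for all $x\in E$.
\end{corollary}

\begin{proof}
Let $F\subset D$ have dimension $m$, with $p_1$ a norm on $F$. Joint recurrence of a basis of $F$ gives $\nu(F)\ge m$ with $p_m(T^{\nu(F)}u-u)\le p_1(u)/m$ for all $u\in F$. Apply Proposition~\ref{P:build} and put $l_m=\nu(F_m)$. For $x\in E$,
\[
T^{l_m}x-x=(T^{l_m}P_mx-P_mx)+T^{l_m}(x-P_mx)+(P_mx-x)\to0,
\]
because $p_1(P_mx)$ is bounded. Since $l_m\to\infty$, we can pass to an increasing subsequence.
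\end{proof}

\section{The recurrent case}\label{S:rec}

\subsection{Proof of Theorem~\ref{T:structure}}

We may assume that $Y\neq\{0\}$. Let $p$ be as in Definition~\ref{D:exp} for $S$, enlarged so that it is a norm. The norms $p^{[N]}$ are now formed with $S$.

\medskip\noindent
{\bf Step 1: closed ranges and a right inverse.} Let $|\lambda|\le1$ and $q\in\cs(Y)$ with $q\ge p$. Choose $n\geq1$ and $M\in\cof(Y)$ with $2q\le p\circ S^n$ on $M$. Then
\[
q(y)\le p(S^ny-\lambda^ny)=p\big(u(S)(S-\lambda)y\big)\qquad(y\in M),
\]
where $u(t)=(t^n-\lambda^n)/(t-\lambda)$. In particular $S-\lambda$ is injective on $M$. Together with Lemma~\ref{L:closed}, this gives
\begin{equation}\label{e:semi}
\dim\ker(S-\lambda)<\infty,\quad\text{and}\quad(S-\lambda)Z\text{ is closed for every closed subspace }Z\subset Y.
\end{equation}
Every recurrent vector lies in the closure of $SY$, so $S$ is onto. Its kernel is finite-dimensional, hence complemented, so there is $R\in\Lc(Y)$ with $SR=I$. For all $k\ge1$ and $y\in Y$,
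\begin{equation}\label{e:ker}
y-R^kS^ky\in\ker S^k,\qquad\ker S^k=\sum_{i<k}R^i(\ker S).
\end{equation}
The second identity follows by induction from $y=(y-RSy)+RSy$. Thus $Y_0$ is separable and invariant under both $S$ and $R$.

\medskip\noindent
{\bf Step 2: $R$ contracts outside a finite-dimensional part.} Let $Y_p$ be the completion of $(Y,p)$. The injective operator $y\mapsto(S^ky)_{k\ge0}$, from $Y$ to the countable product of copies of $Y_p$, satisfies the hypothesis of Lemma~\ref{L:closed}. It is therefore an isomorphism onto its range. In other words, the norms $p^{[N]}$ define the topology of $Y$.

Fix $N$ and $C\ge1$ with $p\circ R\le Cp^{[N]}$, and put $\|\cdot\|:=p^{[N]}$. For $k\ge N$,
\[
p^{[k+1]}(Ry)=\max\{p(Ry),p^{[k]}(y)\}\le Cp^{[k]}(y).
\]
Consequently
\begin{equation}\label{e:smooth}
\|Ry\|\le C\|y\|,\qquad p^{[N+k]}(R^ky)\le C^k\|y\|\qquad(k\ge0,\ y\in Y).
\end{equation}
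So $R$ extends to a bounded operator $\hat R$ on the completion $\hat Y$ of $(Y,\|\cdot\|)$.

Choose $n\geq1$ and $M\in\cof(Y)$ with $2\|\cdot\|\le p\circ S^n$ on $M$. If $R^ny\in M$, then $\|R^ny\|\le p(y)/2\le\|y\|/2$. The closure in $\hat Y$ of the space of such $y$ has finite codimension. For $|\mu|>2^{-1/n}$ the operator $\hat R^n-\mu^n$ is bounded below on it, and hence so is $\hat R-\mu$. By continuity of the index, $\hat R-\mu$ is Fredholm for all these $\mu$.

Fix $\rho\in(2^{-1/n},1)$. The part of $\sigma(\hat R)$ in $\{|\mu|\ge\rho\}$ consists of finitely many poles of the resolvent. Let
\[
h(t)=\sum_{i=0}^dc_it^{d-i},\qquad c_0=1,
\]
be a polynomial annihilating $\hat R$ on the corresponding spectral subspace. On the complementary spectral subspace $\hat R$ has spectral radius less than $\rho$, so $\|\hat R^kh(\hat R)\|=O(\rho^k)$. Combining this with \eqref{e:smooth}, for every $q\in\cs(Y)$ we find $C'_q$ and $k_q$ with
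\begin{equation}\label{e:decay}
q\big(R^kh(R)y\big)\le C'_q\,\rho^k\|y\|\qquad(k\ge k_q,\ y\in Y).
\end{equation}

\medskip\noindent
{\bf Step 3: eigenvectors in $Y_0$.} We use holomorphic families of eigenvectors, in the manner of Godefroy and Shapiro \cite{GS}. For $z\in\ker S$ put
\[
z_k:=\sum_{i=0}^{\min(k,d)}c_iR^{k-i}z,\qquad e_z(\lambda):=\sum_{k\ge0}\lambda^kz_k.
\]
For $k\ge d$ we have $z_k=R^{k-d}h(R)z$. By \eqref{e:decay}, the series converges in $Y_0$ on the disk $\Delta=\{|\lambda|<1/\rho\}$, which contains $\cl\DD$. Since $Sz_0=0$ and $Sz_k=z_{k-1}$, we have $Se_z(\lambda)=\lambda e_z(\lambda)$.

Because $c_0=1$, the vectors $z_k$ have the same span as the vectors $R^kz$. If $\Lambda\subset\Delta$ accumulates in $\Delta$, a functional vanishing on $e_z(\Lambda)$ vanishes on every $z_k$, by the identity theorem. Hence, by \eqref{e:ker},
\[
Y_0=\cl{\lspan}\{e_z(\lambda):z\in\ker S,\ \lambda\in\Lambda\}
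\]
for every such $\Lambda$. It follows that $Y_0\subset\cl{\Ec(S)}$, and that $S|_{Y_0}$ is mixing and chaotic if $Y_0\ne\{0\}$. Taking $\Lambda=\Delta\setminus\{\mu\}$ shows that $(S-\mu)Y_0$ is dense in $Y_0$. By \eqref{e:semi},
\begin{equation}\label{e:onto}
(S-\mu)Y_0=Y_0\qquad(|\mu|\le1).
\end{equation}

\medskip\noindent
{\bf Step 4: the quotient.} Let $x\in\Rec(S)$. By \eqref{e:ker},
\[
h(R)x-R^kh(R)S^kx=h(R)(x-R^kS^kx)\in Y_0\qquad(k\ge1).
\]
Let $k\to\infty$ along a sequence for which $S^kx\to x$. By \eqref{e:decay} the term $R^kh(R)S^kx$ tends to $0$, so $h(R)x\in Y_0$. With $g(t)=\sum_{i=0}^dc_it^i\neq0$ we obtain $g(S)x=S^dh(R)x\in Y_0$.

Let $\bar S$ be the operator induced by $S$ on $Y/Y_0$. The class $\bar x$ is recurrent for $\bar S$ and satisfies $g(\bar S)\bar x=0$, so it lies in a finite-dimensional invariant subspace. In a Jordan decomposition, a non-zero component of $\bar x$ that is not a unimodular eigenvector would have an orbit tending to $0$ or to $\infty$. Hence $\bar x$ is a sum of eigenvectors of $\bar S$ whose eigenvalues are unimodular roots of $g$.

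Each of these lifts to an eigenvector of $S$: if $(S-\mu)y\in Y_0$, then \eqref{e:onto} gives $y_0\in Y_0$ with $(S-\mu)(y-y_0)=0$. Therefore
\[
\Rec(S)\subset Y_0+G,\qquad G:=\sum_{|\mu|=1,\ g(\mu)=0}\ker(S-\mu).
\]
By \eqref{e:semi}, $G$ is finite-dimensional. So $Y_0+G$ is closed, and thus equal to $Y$. A suitable part of a basis of eigenvectors of $G$ spans a complement $F$ of $Y_0$.\qed

\subsection{Proof of Theorem~\ref{T:Frechet}}

The implications (ii) $\Rightarrow$ (i) $\Rightarrow$ (iii) are clear. If $T_r$ is essentially expanding, then by Lemma~\ref{L:uniform} some continuous norm on $X_r$ satisfies \eqref{e:uniform}. Lemma~\ref{L:div} then contradicts (iii). This proves (iii) $\Rightarrow$ (iv).

Assume (iv). For $x\in\Rec(T)$ let $X_x$ be the closure of the jointly recurrent subspace $\KK[T]x$. If $T|_{X_x}$ fails to be essentially expanding for some such $x$, then Corollary~\ref{C:joint}, applied on $X_x$, gives (ii).

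Otherwise every $T|_{X_x}$ is essentially expanding. The vectors $T^nx$ are recurrent and span a dense subspace of $X_x$, and also of $\til{X_x}$ in the real case. So Theorem~\ref{T:structure} applies to $T|_{X_x}$ or to its complexification, and gives $x\in\cl{\Ec(T)}$. As this holds for all $x\in\Rec(T)$, the jointly recurrent subspace $\Ec(T)$ is dense in $X_r$. Now Corollary~\ref{C:joint}, applied to $T_r$, gives (ii).\qed

\subsection{Proof of Theorem~\ref{T:Banach}}

The Banach--Steinhaus theorem gives (ii) $\Rightarrow$ (iii), and (iii) implies condition (iii) of Theorem~\ref{T:Frechet}. So (i), (ii) and (iii) are each equivalent to $T_r$ not being essentially expanding. Let $S=T_r$ in the complex case and $S=\til{T_r}$ in the real case.

Suppose that $T_r$ is essentially expanding. By Step 1 above, $S$ is onto, and $S-\lambda$ has closed range and finite-dimensional kernel for all $\lambda\in\cl\DD$. The index of $S-\lambda$ is constant on $\cl\DD$ and finite at $0$. Hence $\sigma_e(S)\cap\cl\DD=\varnothing$.

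Suppose that $T_r$ is not essentially expanding. Lemma~\ref{L:approx}, with $p$ the norm, gives $h$ such that $h(T_r)$ is bounded below on no member of $\cof(X_r)$. Then $h(S)$ is not Fredholm. So $S-\lambda$ is not Fredholm for some root $\lambda\in\cl\DD$ of $h$.\qed

\subsection{Comments on Theorems~\ref{T:Banach} and~\ref{T:Frechet}}

\begin{remark}[\textbf{The restriction to $X_r$ is needed}]
Let $B$ be the backward shift. As observed in \cite[Remark 5.9]{LM}, the operator $T=2B\oplus\frac12I$ on $\ell^2\oplus\ell^2$ has no recurrent subspace, although $\frac12\in\sigma_e(T)$. Here $X_r=\ell^2\oplus\{0\}$, and $\sigma_e(T_r)$ is the circle of radius $2$.
\end{remark}

\begin{remark}[\textbf{Prescribed return times}]
Let $X$ have a continuous norm, and let $T$ be quasi-rigid with respect to $(k_n)$. Suppose that there are infinite-dimensional subspaces $E_n$ such that for every $p\in\cs(X)$ some $q\in\cs(X)$ satisfies $p\circ T^{k_n}\le q$ on $E_n$ for all large $n$.

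Then $T$ is not essentially expanding. Otherwise, taking $p$ as in \eqref{e:uniform} and $q$ a norm, we would get $2q\le q$ on a non-zero subspace $E_n\cap M$. In the proof of Corollary~\ref{C:joint} we can take $D=\{x:T^{k_n}x\to x\}$ and choose each $\nu(F)$ among the $k_n$. So $(l_n)$ can be taken to be a subsequence of $(k_n)$. This answers \cite[Question 7.7]{LM} for spaces with a continuous norm.
\end{remark}

\section{The hypercyclic case}\label{S:hyp}

\subsection{Proof of Theorem~\ref{T:hyp}(a): sufficiency}

Suppose that $T$ is not essentially expanding. We combine Proposition~\ref{P:build} with the compactness argument that Barbosa \cite{Bar} used on Banach spaces. Let $x_0$ be hypercyclic, let $D=\KK[T]x_0$, and let $(z_i)$ be dense in $X$.

Let $F\subset D$ have dimension $m$, with $p_1$ a norm on $F$. The set
\[
C_F=\{u\in F:1/m\le p_1(u)\le m\}
\]
is compact and consists of hypercyclic vectors. For each $i\le m$ it is covered by the open sets $\{u:p_m(T^nu-z_i)<1/m\}$, $n\ge0$. Choose $\nu(F)$ so that the sets with $n\le\nu(F)$ already cover it, for every $i\le m$.

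Let $E$ be given by Proposition~\ref{P:build}, and fix $x\in E\setminus\{0\}$ and $i\in\NN$. Since $p_1(x)>0$ and $P_mx\to x$, we have $P_mx\in C_{F_m}$ for all large $m$. So there are $n_m\le\nu(F_m)$ with $T^{n_m}P_mx\to z_i$. By \eqref{e:tail}, $T^{n_m}x\to z_i$. Thus $x$ is hypercyclic.\qed

\subsection{Proof of Theorem~\ref{T:hyp}(a): necessity}

With a continuous norm this is Theorem~\ref{T:Me}. In general we must also exclude hypercyclic subspaces on which no continuous seminorm is a norm, called subspaces of type 2 in \cite{Me13}.

Suppose that $T$ is essentially expanding and that $E$ is a hypercyclic subspace. An infinite-dimensional Fr\'echet space on which every continuous seminorm has a finite-codimensional kernel is isomorphic to $\omega$. So we can choose $p$ satisfying \eqref{e:uniform} whose kernel has infinite codimension. Take $n\ge1$ and $M\in\cof(X)$ with $p\le p\circ T^n$ on $M$, and put $r=p^{[n-1]}$. Then $\ker r$ has infinite codimension, and
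\begin{equation}\label{e:r}
r(y)\le r(Ty)\qquad(y\in M).
\end{equation}

\medskip\noindent
{\bf Claim 1.} {\em There is a hypercyclic vector $x$ with $r(x)=0$ and $r(T^lx)=0$ for infinitely many $l$.}

\smallskip
Let $(p_m)$ be a fundamental sequence with $p_1\ge p$. Each $p_m$ satisfies \eqref{e:uniform}, and $E$ contains no vector with divergent orbit. By Lemma~\ref{L:div}, $E\cap\ker p_m$ has finite codimension in $E$, so it contains some $f_m\ne0$. Every series $\sum a_mf_m$ converges in $E$. For fixed $k$ we have $r(T^kf_m)=0$ for all large $m$.

Suppose that for each $m$ we had $r(T^kf_m)>0$ for all large $k$. Then
\[
m(k):=\max\{m:r(T^kf_m)>0\}
\]
is defined for large $k$ and tends to infinity. Choose $a_1,a_2,\dots$ successively, with $a_m$ so large that $r(T^k\sum_{i\le m}a_if_i)\ge m$ for the finitely many $k$ with $m(k)=m$. The vector $y=\sum a_mf_m\in E$ satisfies $r(T^ky)\ge m(k)\to\infty$, which is impossible.

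So for some $m$ we have $r(T^kf_m)=0$ for infinitely many $k$. A suitable iterate of $f_m$ proves the claim.

\medskip
Let $V=X/\ker r$, normed by $r$, and consider the linear subspace $\Gamma=\{([y],[Ty]):y\in X\}$ of $V\times V$. A {\em loop of length} $l\ge1$ is a sequence $(v_0,\dots,v_l)$ in $V$ with $v_0=v_l=0$ and $(v_i,v_{i+1})\in\Gamma$ for all $i<l$.

\medskip\noindent
{\bf Claim 2.} {\em The entries of all loops lie in one finite-dimensional subspace $V_0$ of $V$.}

\smallskip
The space $G=\{v:(v,0)\in\Gamma\}$ is the image in $V$ of $\ker(r\circ T)$. It is finite-dimensional, because $M\cap\ker(r\circ T)\subset\ker r$ by \eqref{e:r}.

The loops of length $l$ form a vector space $\mathcal B_l$, and $\mathcal B_1=\{0\}$. For $l\ge2$, the map $\mathcal B_l\to G$ that sends a loop to $v_{l-1}$ has kernel isomorphic to $\mathcal B_{l-1}$. So every $\mathcal B_l$ is finite-dimensional. The range $G_l$ of this map increases with $l$, because zeros can be placed in front of a loop. Hence there is $L\ge2$ with $G_l=G_L$ for all $l\ge L$.

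Let $V_0$ be the span of the entries of the loops of length $L$. It is finite-dimensional, and it also contains the entries of shorter loops. Given a loop of length $l>L$, subtract a loop of length $L$, preceded by zeros, that has the same next-to-last entry. The difference is a loop of length $l-1$ followed by a zero. Induction on $l$ proves the claim.

\medskip
For $x$ as in Claim 1, the sequence $([x],[Tx],\dots,[T^lx])$ is a loop for infinitely many $l$. So the dense set $\{[T^kx]:k\ge0\}$ lies in $V_0$. This is a contradiction, since $V$ is an infinite-dimensional normed space.\qed

\subsection{Proof of Theorem~\ref{T:hyp}(b)}

We prescribe disjoint blocks of coordinates, as B\`es and Conejero \cite{BC} did for polynomials in the backward shift. Let $X=\omega$, with coordinate functionals $e_j^*$.

Since $f(T)$ has dense range for every polynomial $f\ne0$, the operator $T^*$ makes $X^*$ a torsion-free $\KK[t]$-module. Any two finite-dimensional subspaces $\Phi,\Psi\subset X^*$ therefore generate a free submodule, isomorphic to some $\KK[t]^d$. Comparing degrees gives $(T^*)^n\Phi\cap\Psi=\{0\}$ for all large $n$. Also, $T^*$ is injective. So there are $n_1<n_2<\cdots$ such that the functionals $e_j^*\circ T^{n_i}$, $1\le j\le i$, are linearly independent.

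Extend them to a Hamel basis of $X^*$. Since $\omega$ is the algebraic dual of $X^*$ with the weak topology, this basis is a new system of coordinates, which identifies $X$ with a product of lines.

Partition $\NN$ into infinite sets $I_m$. Choose $u_i\in\omega$, supported in $\{1,\dots,i\}$, such that $\{u_i:i\in I_m\}$ is dense for each $m$. Define $f_m\in X$ by
\[
e_j^*(T^{n_i}f_m)=e_j^*(u_i)\qquad(i\in I_m,\ j\le i),
\]
all its other new coordinates being zero. The $f_m$ are non-zero and disjointly supported in the new coordinates. So $E=\{\sum a_mf_m:(a_m)\in\omega\}$ is closed and infinite-dimensional. If $x=\sum a_mf_m$ and $a_m\ne0$, then $T^{n_i}x-a_mu_i\to0$ as $i\to\infty$ in $I_m$. Hence $x$ is hypercyclic.\qed

\subsection{Comments on Corollary~\ref{C:iff}}

The continuous norm cannot be omitted. The following example is in the spirit of the one in \cite{BMP} showing that the criterion of \cite{Mo} fails without a continuous norm.

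\begin{example}\label{E:counter}
Let $T=2B\oplus B$ on $X=\ell^2\times\omega$. Both summands are mixing, so $T$ is mixing. If $E$ is a hypercyclic subspace for $B$ on $\omega$, then $\{0\}\times E$ is a recurrent subspace for $T$.

Put $p(x,y)=\|x\|$. Every $q\in\cs(X)$ satisfies $q(x,y)\le2^n(\|x\|+\max_{i\le n}|y_i|)$ for some $n\ge1$. On the subspace where $x_i=y_i=0$ for $i\le n$, this gives $q\le p\circ T^n$. So $T$ is essentially expanding, and by Theorem~\ref{T:hyp} it has no hypercyclic subspace.
\end{example}

\section{Further results, applications and open problems}\label{S:further}

Theorem~\ref{T:structure} shows that operators without these subspaces are very special. This yields criteria that involve neither spectra nor seminorms.

\begin{corollary}
Let $T$ be an operator on a Fr\'echet space $X$ with a continuous norm. Each of the following conditions implies that $T$ has a recurrent subspace:
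\begin{enumerate}[\upshape(a)]
\item some recurrent vector lies outside $\cl{\Ec(T)}$;
\item $T$ is injective and $\Rec(T)$ spans an infinite-dimensional space;
\item $X$ is separable and $T$ is recurrent but not quasi-rigid.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that there is no recurrent subspace. By Theorem~\ref{T:Frechet}, Theorem~\ref{T:structure} applies to $T_r$ or to its complexification. Then $X_r=\cl{\Ec(T)}$, which excludes (a). If $T$ is injective, then $Y_0=\{0\}$ and $X_r$ is finite-dimensional, which excludes (b). If $T$ is recurrent and $X$ is separable, the jointly recurrent space $\Ec(T)$ contains a countable dense subset of $X$. A diagonal argument then makes $T$ quasi-rigid, which excludes (c).
\end{proof}

In particular, the separable examples in \cite{GLP,LMM} of recurrent operators that are not quasi-rigid all have recurrent subspaces, including those whose recurrent vectors contain no dense linear subspace.

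\begin{corollary}
Let $T$ be a hypercyclic operator on a non-zero Fr\'echet space with a continuous norm. If $T$ has no hypercyclic subspace, then $T$ is mixing, chaotic and surjective, and $0<\dim\ker T<\infty$.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:hyp}, Theorem~\ref{T:structure} applies to $S=T$ or to $S=\til T$. Some non-zero real polynomial $f$ annihilates $S|_F$, so $f(S)Y\subset Y_0$. Since $f(S)$ has dense range, $Y=Y_0$. Thus $S$ is mixing and chaotic, and $\ker S\ne\{0\}$. By Step 1 of the proof of Theorem~\ref{T:structure}, $S$ is onto and its kernel is finite-dimensional. All these properties pass from $\til T$ to $T$.
\end{proof}

\subsection{Open problems}

Theorem~\ref{T:hyp} covers all Fr\'echet spaces, whereas Theorem~\ref{T:Frechet} needs a continuous norm. The operator of Example~\ref{E:counter} is recurrent and essentially expanding, and yet it has a recurrent subspace. So a different condition is required in general.

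\begin{question}
Which operators on a Fr\'echet space without a continuous norm have a recurrent subspace?
\end{question}

The return times produced by Corollary~\ref{C:joint} may be very sparse.

\begin{question}
Is there a counterpart of Theorem~\ref{T:Banach} for closed subspaces of frequently, or upper frequently, recurrent vectors?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bar} A. Barbosa, {\em On the criterion for hypercyclic subspaces}, arXiv:2612.05891 (2026).

\bibitem{BC} J. B\`es and J. A. Conejero, {\em Hypercyclic subspaces in omega}, J. Math. Anal. Appl. 316 (2006), 16--23.

\bibitem{BMP} J. Bonet, F. Mart\'inez-Gim\'enez and A. Peris, {\em Universal and chaotic multipliers on spaces of operators}, J. Math. Anal. Appl. 297 (2004), 599--611.

\bibitem{GS} G. Godefroy and J. H. Shapiro, {\em Operators with dense, invariant, cyclic vector manifolds}, J. Funct. Anal. 98 (1991), 229--269.

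\bibitem{GLM} M. Gonz\'alez, F. Le\'on-Saavedra and A. Montes-Rodr\'iguez, {\em Semi-Fredholm theory: hypercyclic and supercyclic subspaces}, Proc. London Math. Soc. (3) 81 (2000), 169--189.

\bibitem{GLP} S. Grivaux, A. L\'opez-Mart\'inez and A. Peris, {\em Questions in linear recurrence: from the $T\oplus T$-problem to lineability}, arXiv:2212.03652.

\bibitem{GP} K.-G. Grosse-Erdmann and A. Peris, {\em Linear Chaos}, Springer, 2011.

\bibitem{LeMu} F. Le\'on-Saavedra and V. M\"uller, {\em Hypercyclic sequences of operators}, Studia Math. 175 (2006), 1--18.

\bibitem{LM} A. L\'opez-Mart\'inez, {\em Recurrent subspaces in Banach spaces}, Int. Math. Res. Not. IMRN 2024, no. 11, 9067--9087.

\bibitem{LMM} A. L\'opez-Mart\'inez and Q. Menet, {\em Two remarks on the set of recurrent vectors}, arXiv:2309.07573.

\bibitem{Me13} Q. Menet, {\em Hypercyclic subspaces on Fr\'echet spaces without continuous norm}, Integral Equations Operator Theory 77 (2013), 489--520.

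\bibitem{Me14} Q. Menet, {\em Hypercyclic subspaces and weighted shifts}, Adv. Math. 255 (2014), 305--337.

\bibitem{Me15} Q. Menet, {\em Hereditarily hypercyclic subspaces}, J. Operator Theory 73 (2015), 385--405.

\bibitem{Mo} A. Montes-Rodr\'iguez, {\em Banach spaces of hypercyclic vectors}, Michigan Math. J. 43 (1996), 419--436.

\bibitem{Mu} V. M\"uller, {\em Spectral Theory of Linear Operators and Spectral Systems in Banach Algebras}, 2nd ed., Birkh\"auser, 2007.

\bibitem{Pe} H. Petersson, {\em Hypercyclic subspaces for Fr\'echet space operators}, J. Math. Anal. Appl. 319 (2006), 764--782.

\bibitem{SS} M. Saavedra and M. Stadlbauer, {\em On spaceability within linear dynamics}, arXiv:2509.06156 (2025).

\bibitem{Sch} H. H. Schaefer and M. P. Wolff, {\em Topological Vector Spaces}, 2nd ed., Springer, 1999.

\end{thebibliography}

\end{document}
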